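\documentclass[10pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Existence of solutions on Lie algebroids]{Existence of solutions in higher-order Variational Calculus on Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existence of critical points of a higher-order action functional in a prescribed $E$-homotopy class is studied, on a Lie algebroid $E$ which need not be integrable. For Lagrangians of Tonelli type and of any order, every class is shown to contain a smooth solution of the Euler-Lagrange equations whenever the closure of the monodromy group has dimension at most one. This bound is optimal: in every higher dimension a first-order Lagrangian and a class without solutions are constructed.
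\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the boundary value problem for a Lagrangian which depends on several derivatives of an admissible curve on a Lie algebroid $E$. Such problems arise in interpolation and in optimal control, often after a symmetry has been factored out. Extending the first-order theory of~\cite{Wei,VCLA}, Mart\'{\i}nez proved in~\cite{Mar} that the critical points of the action, among the curves of one $E$-homotopy class with prescribed jets at the endpoints, are the solutions of the higher-order Euler-Lagrange equations. That theorem describes the critical points which are smooth enough to allow integration by parts. It does not say that critical points are so smooth, nor that a given class contains any.

For $E=TM$ both questions have been answered for Riemannian polynomials and related functionals. Existence is due to Giamb\`o, Giannoni and Piccione~\cite{GGP1,GGP2} and to Schrader~\cite{Sch}, and regularity is treated in detail in~\cite{CGP}. On Lie algebroids, the closest work known to us is of first order and of a local nature. It concerns second variations and Jacobi fields~\cite{Bou,Joz}, and the boundary value problem for short times~\cite{MMM}.

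A new difficulty appears when $E$ is not integrable. By the work of Crainic and Fernandes~\cite{CF}, the $E$-homotopy classes over a given homotopy class of base curves are parametrized by a quotient $G/N$, where $G$ is a Lie group and $N$ is the monodromy group. If $N$ is not discrete then the classes are not closed, and a minimizing sequence may converge to a curve of another class. The Palais-Smale condition fails for the same reason. One would nevertheless like every class to contain a solution, as in the Hopf-Rinow theorem. We will see that this is true in a range which includes non-integrable algebroids, and false in general.

\subsubsection*{Description of the results and organization of the paper}
We consider Lagrangians of any order $k\geq1$ which are convex and have power growth in the highest derivative (Definition~\ref{tonelli}). For them the theorem of~\cite{Mar} holds in the natural Sobolev class, with no a priori smoothness (Theorem~\ref{regularity}). Existence is governed by the integer
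\[
\nu=\dim\overline N,
\]
which vanishes exactly when $E$ is integrable over the orbit of the endpoints.
\begin{itemize}
\item If $\nu=0$, the action attains its infimum on every class, at a solution.
\item If $\nu=1$, the infimum need not be attained, but every class contains solutions with action arbitrarily close to it (Theorem~\ref{existence}). No nondegeneracy or genericity is assumed.
\item For every $\nu\geq2$ there is a first-order Lagrangian, on a transitive Lie algebroid over a compact manifold, for which some class contains no solution at all (Theorem~\ref{counterexample}).
\end{itemize}
The first item follows from the direct method, and the other two are the main results. The counterexample is built from a smooth quasi-periodic function on $\R^5$ without critical points. A precedent is Spradlin's almost periodic function without local minima~\cite{Spr}; here all critical points have to be excluded, and only finitely many frequencies are available.

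Section~\ref{preliminaries} fixes the hypotheses and gives a local model for the problem. In Section~\ref{relaxed} we prove regularity and minimize over the closure of a class. Section~\ref{codim.one} contains a critical point theorem for foliations of codimension one, from which existence is deduced in Section~\ref{existence.section}. The quasi-periodic function is constructed in Section~\ref{quasiperiodic}, and it is turned into a Lagrangian in Section~\ref{no.solutions}.

\section{Preliminaries}\label{preliminaries}

\subsection{The variational problem}
We follow the notation of~\cite{Mar}. Let $E\to M$ be a Lie algebroid with anchor $\rho$. The manifold $E^k$ of $(k-1)$-jets of admissible curves has local coordinates $(x,y_1,\dots,y_k)$, where $y_r$ is the derivative of order $r-1$ of the fibre coordinates. The prolongation of an admissible curve $a$ to $E^k$ is $a^k$. We put $E^0=M$, so that $a^0$ is the base curve. For $L\in C^\infty(E^k)$ and $J=[t_0,t_1]$, the action is $S(a)=\int_JL(a^k)\,dt$. A \emph{solution} is a smooth admissible curve which satisfies
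\[
\dot\pi_\alpha+\pi_\gamma C^\gamma_{\alpha\beta}y_1^\beta=\rho^i_\alpha\frac{\partial L}{\partial x^i},
\qquad
\pi_\alpha=\sum_{r=1}^k(-1)^{r-1}\frac{d^{r-1}}{dt^{r-1}}\frac{\partial L}{\partial y^\alpha_r}.
\]
A morphism $\alpha\,dt+\beta\,ds$ into $E$ with $\alpha(0,\cdot)=a$ and $\beta(0,\cdot)=\sigma$ has a variational vector field $\Xi^k_a\sigma$. It is an $E$-homotopy if $\beta$ vanishes for $t=t_0,t_1$. By~\cite[Section 6]{Mar}, a smooth admissible curve is a solution if and only if
\begin{equation}\label{critical}
\int_J\langle \mathrm dL(a^k),\Xi^k_a\sigma\rangle\,dt=0
\end{equation}
for every $\sigma$ with compact support in $(t_0,t_1)$.

We fix a smooth admissible curve $a_*$, with base endpoints $m_0,m_1$, and put $A_i=a_*^{k-1}(t_i)$. Its \emph{class} $\cH$ is the set of smooth admissible curves which are $E$-homotopic to $a_*$ and satisfy $a^{k-1}(t_i)=A_i$. They all lie over one orbit $O$ of $E$. From now on we replace $E$ by the transitive Lie algebroid $E|_O$.

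\begin{definition}\label{tonelli}
The Lagrangian $L$ is of \emph{Tonelli type} if there are an exponent $p>1$, a fibre metric on $E$ and a metric connection $\nabla$ with the following properties.
\begin{itemize}
\item[(T1)] The Hessian of $L$ with respect to $y_k$ is positive definite.
\item[(T2)] $L(a^k)\geq c\,|\nabla_t^{k-1}a|^p-C$ for some constants $c,C>0$, and the metric $|v|=\min\{|a|:\rho(a)=v\}$ on $O$ is complete.
\item[(T3)] Locally on $E^{k-1}$, the function $L$ and its first derivatives with respect to $x,y_1,\dots,y_{k-1}$ are $O((1+|y_k|)^p)$.
\end{itemize}
\end{definition}

By convexity, (T3) gives $\partial L/\partial y_k=O((1+|y_k|)^{p-1})$, and hence it is preserved by changes of coordinates which are affine in $y_k$. Completeness is automatic when the original base $M$ is compact~\cite[Section 3.2]{Bou}. The basic example is $|\nabla_t^{k-1}a|^2$ plus a function on $E^{k-1}$ which is bounded below. A growth condition is to be expected, since autonomous second-order problems can exhibit the Lavrentiev phenomenon~\cite{Sar}.

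\subsection{Monodromy}
Let $\g=\ker\rho_{m_1}$, and let $G$ be the simply connected group of $\g$. We recall the following facts from~\cite[Sections 3 and 4]{CF}, with left-invariant conventions. There is a homomorphism $\pi_2(O)\to G$ whose image $N$, the \emph{monodromy group}, is central and countable. Consider the $E$-homotopy classes of curves whose base is homotopic to that of $a_*$. By appending curves in $\g$, the group $G/N$ acts freely and transitively on them. Finally, $E|_O$ is integrable if and only if $N$ is discrete. We put $\nu=\dim\overline N$.

Let $\cP$ be the set of piecewise smooth admissible curves such that $a^{k-1}$ is continuous, $a^{k-1}(t_i)=A_i$, and the base curve is homotopic to that of $a_*$. For $a\in\cP$, let $\cl(a)\in G/N$ be the element which carries the $E$-homotopy class of $a_*$ to that of $a$. Thus $\cH$ consists of the smooth curves in $\cP$ with $\cl(a)=N$. We put
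\[
\overline\cH=\{a\in\cP:\cl(a)\in\overline N/N\}.
\]

\subsection{A local model}
A \emph{tube} is a smooth map $\chi\colon J\times U\to O$, where $U$ is an open ball, such that every $\chi(t,\cdot)$ is a diffeomorphism onto an open set and $\chi(\cdot,0)$ is homotopic, with fixed endpoints, to the base curve of $a_*$. Every continuous curve in that homotopy class lies in some tube, and so do all uniformly close curves.

The pull-back of $E$ to $J\times U$ is transitive over a contractible base, and therefore isomorphic to $T(J\times U)\times\g$~\cite{Mac}. We choose the isomorphism to be the identity on $\g$ at $(t_1,0)$. With $Q=U\times G$, we obtain a morphism $\Phi\colon T(J\times Q)\to E$ which is invariant under left translations by $G$ and fibrewise bijective on $TQ$ for each $t$. The formula $a=\Phi(\partial_t+\dot q)$ identifies the admissible curves in the tube with the curves $q=(x,g)$ in $Q$ having a given initial value $g(t_0)=g_0$. The boundary conditions fix the $(k-1)$-jet of $q$ at $t_0$, and fix the one at $t_1$ up to a left translation.

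Let $q,q'$ represent $a,a'\in\cP$. As $J\times Q$ is simply connected, $q'$ is homotopic to $q$ followed by a curve in $G$ from $g(t_1)$ to $g'(t_1)$. Applying $\Phi$ we get $\cl(a')=\cl(a)\,g(t_1)^{-1}g'(t_1)$. Hence $g_0$ can be chosen so that
\begin{equation}\label{class}
\cl(a)=g(t_1)N,
\end{equation}
and it may still be multiplied by any element of $N$.

The action becomes $\int_J\bL(t,q,\dots,q^{(k)})\,dt$. Since $y_k$ is an invertible affine function of $q^{(k)}$, the Lagrangian $\bL$ satisfies (T1) and (T3), and $\bL\geq c'|q^{(k)}|^p-C'$ over compact sets of $(k-1)$-jets. A variation $\delta q$ gives a morphism with $\sigma=\Phi(\delta q)$, and this section is arbitrary. Therefore solutions correspond to solutions of the ordinary Euler-Lagrange equations of $\bL$. By (T1) these are explicit equations of order $2k$, so that a solution is determined by one value of $a^{2k-1}$.

\section{Regularity and the relaxed problem}\label{relaxed}

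In this section $L$ is of Tonelli type. In the local model the arguments are the classical ones (compare~\cite{CGP}).

\begin{theorem}\label{regularity}
An admissible curve of class $W^{k-1,p}$ satisfies~\eqref{critical}, for all $\sigma$ of class $W^{k,p}$ with compact support in $(t_0,t_1)$, if and only if it is smooth on $J$ and is a solution. In a local model, a family of solutions which stays in a compact subset of $Q$ and is bounded in $W^{k,p}$ is bounded in every $C^l$.
\end{theorem}
\begin{proof}
Solutions satisfy~\eqref{critical} by integration by parts. Conversely, assume~\eqref{critical} and work on a subinterval on which $q$ stays in a chart of $Q$. By (T3) the functions $\bL_j=\partial\bL/\partial q^{(j)}$ are integrable along $q$, and $\sum_j(-d/dt)^j\bL_j=0$ in the sense of distributions. If $I$ denotes the indefinite integral, it follows that
\[
\bL_k=w-\sum_{j<k}(-I)^{k-j}\bL_j
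\]
for a polynomial $w$ of degree less than $k$. The $L^1$ norms of the $\bL_j$ bound $w$, and therefore the right hand side is continuous and bounded in terms of those norms.

By strict convexity and superlinear growth, $q^{(k)}\mapsto\bL_k$ is a diffeomorphism which depends smoothly on the lower derivatives. Hence $q$ is $C^k$, with a corresponding bound. If $q$ is $C^l$ with $l\geq k$, the right hand side is $C^{l-k+1}$, so that $q$ is $C^{l+1}$, again with a bound.
\end{proof}

\begin{proposition}\label{minimizers}
The action has the same infimum $s_*$ on $\cH$ and on $\overline\cH$. The set $K$ of its minimizers in $\overline\cH$ is nonempty, consists of solutions, and is compact in the $C^\infty$ topology.
\end{proposition}
\begin{proof}
By (T3) the action is continuous in $W^{k,p}$. A curve $q$ of that class can be approximated by smooth curves with the same $(k-1)$-jets at the endpoints. If $g(t_1)\in\overline N$, we may then replace $g(t)$ by $\exp(\lambda(t)w)g(t)$, where $\lambda=0$ near $t_0$, $\lambda=1$ near $t_1$, and $w\in\g$ is an arbitrarily small element with $\exp(w)g(t_1)\in N$. The boundary conditions are preserved. By~\eqref{class}, every $W^{k,p}$ curve satisfying the boundary conditions and $g(t_1)\in\overline N$ has action at least $\inf_\cH S$. This proves the first statement.

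Let $a_n\in\overline\cH$ be a minimizing sequence. By (T2), $\nabla_t^{k-1}a_n$ is bounded in $L^p$, and so are the lower covariant derivatives, whose initial values are fixed. The base curves are equicontinuous and stay in a compact subset of $O$. Passing to a subsequence, they converge uniformly and lie in a compact part of one tube. There $g_n^{-1}\dot g_n$ is bounded in $L^1$, so that the $q_n$ stay in a compact subset of $Q$ and are bounded in $W^{k,p}$.

A further subsequence converges to a curve $q$, weakly in $W^{k,p}$ and strongly in $C^{k-1}$. The limit satisfies the boundary conditions and $g(t_1)\in\overline N$. Its action is at most $s_*$ by convexity, and so it is a minimizer among the $W^{k,p}$ curves with the same end jets. By Theorem~\ref{regularity} it is a solution. The same argument applies to any sequence in $K$, and then the last assertion of that theorem gives convergence in $C^\infty$.
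\end{proof}

\section{Critical points along leaves of codimension one}\label{codim.one}

We need an auxiliary consequence of Yomdin's quantitative Sard theorem~\cite{Yom}. The form in which we use that theorem is the following. For every $\kappa>0$, the critical values of a $C^\infty$ function on a closed ball can be covered by $O(\delta^{-\kappa})$ intervals of length $\delta$, as $\delta\to0$.

\begin{lemma}\label{trivial.cover}
Let $\Gamma\subset\R$ be a finitely generated subgroup and let $\tilde\Sigma\to\Sigma$ be a principal $\Gamma$-covering of a closed manifold. Let $h\in C^\infty(\tilde\Sigma)$ satisfy $h(\gamma u)=h(u)+\gamma$, and let $Z\subset\Sigma$ be the projection of its critical set. Then the covering is trivial over a neighbourhood of $Z$.
\end{lemma}
\begin{proof}
Cover $\Sigma$ by finitely many balls $U_i$, choose sections over slightly larger balls, and let $h_i$ be the composition of $h$ with these sections. The functions $h_j-h_i$ take finitely many values on $U_i\cap U_j$. Fix $\kappa\in(0,1)$ with $\kappa\operatorname{rank}\Gamma<1$. The open $\delta$-neighbourhood of $\bigcup_ih_i(Z\cap\overline U_i)$ has $O(\delta^{-\kappa})$ components $I$, whose total length is $O(\delta^{1-\kappa})$.

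Form a graph with one vertex for each set $U_{i,I}=U_i\cap h_i^{-1}(I)$. For every value $\gamma$ of $h_j-h_i$ on $U_{i,I}\cap U_{j,I'}$, draw an edge from $(i,I)$ to $(j,I')$ with label $\gamma$. The sums of the labels along cycles generate a subgroup $\Gamma_\delta\subset\Gamma$, and simple cycles suffice to generate it. The sum along a simple cycle has word length $O(\delta^{-\kappa})$ in $\Gamma$. Its absolute value is $O(\delta^{1-\kappa})$, because it can be rearranged as a sum of differences $h_i(u)-h_i(u')$ with $u,u'\in U_{i,I}$, one for each vertex of the cycle.

The groups $\Gamma_\delta$ decrease as $\delta$ decreases, so that $\Gamma_*=\Gamma\cap\mathbb Q\,\Gamma_\delta$ is independent of $\delta$ for small $\delta$. Suppose that it has a basis $e_1,\dots,e_r$ with $r>0$. Choose $r$ independent sums along simple cycles. Their coordinates in this basis form an integer matrix with nonzero determinant and entries $O(\delta^{-\kappa})$. Cramer's rule gives $|e_1|=O(\delta^{1-r\kappa})$, and so $e_1=0$, a contradiction. Hence $\Gamma_\delta=0$. The sections over the sets $U_{i,I}$, which cover $Z$, can therefore be translated so that they agree on the intersections.
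\end{proof}

\begin{proposition}\label{leafwise}
Let $Y$ be a finite-dimensional manifold and $D\subset\R$ a dense subgroup. Let $h_i\colon U_i\to\R$ be submersions, defined on an open cover of $Y$, whose differences are locally constant with values in $D$. Suppose that $S\in C^\infty(Y)$ attains its minimum on a nonempty compact set $K$, and only there. Then every neighbourhood of $K$ contains a point at which $h_i\in D$ and $\mathrm dS$ vanishes on $\ker\mathrm dh_i$.
\end{proposition}
\begin{proof}
Assume that $\min S=0$ and that the statement is false. After shrinking $Y$ around $K$, there is no such point in $Y$, the sets $\{S\leq s\}$ are compact for small $s$, and the differences $h_i-h_j$ generate a finitely generated group $\Gamma\subset D$. The germs of the functions $h_i+\gamma$ form a principal $\Gamma$-covering $\tilde Y\to Y$, which carries a submersion $h$ with $h(\gamma u)=h(u)+\gamma$. Let $\tilde K$ and $\tilde Y_s$ be the preimages of $K$ and $\{S\leq s\}$. By assumption $S$ has no critical point on $h^{-1}(c)$ for any $c\in D$. In particular these levels do not meet $\tilde K$.

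We will say that a homotopy in $\tilde Y$ is \emph{bounded} if each of its tracks lies in a $\Gamma$-translate of one fixed compact set. A bounded homotopy of the inclusion of a closed set is a proper map. Fix a small $s_0>0$, a regular value $s\in(0,s_0)$ of $S$, and a metric on $Y$.

\emph{Step 1.} There is $\eta\in(0,s_0-s)$ such that, for every $c\in D$, the set $h^{-1}(c)\cap\tilde Y_{s+\eta}$ has a bounded deformation retraction onto $h^{-1}(c)\cap\tilde Y_s$.

Let $\xi$ be the gradient of $S$ along the levels of the $h_i$. On $\Sigma=\{S=s\}$, the zeros of $\xi$ are the critical points of $h_i|_\Sigma$. By Lemma~\ref{trivial.cover} they have neighbourhoods $V_1\Subset V_2$ in $Y$ such that the covering is trivial near the compact set $\overline V_2$. For some $m>0$ and all small $\eta$ we have $|\xi|\geq m$ on $\{s\leq S\leq s+\eta\}\setminus V_1$. Hence a trajectory of $-\xi$ in $\{s\leq S\leq s+\eta\}$ has length at most $\eta/m$ outside $V_1$.

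Take $\eta/m$ smaller than the distance from $V_1$ to $Y\setminus V_2$. Then such a trajectory cannot leave $V_2$ after meeting $V_1$, and its lifts lie in translates of a fixed compact set. On $h^{-1}(c)$ the field $\xi$ has no zeros, so that every trajectory reaches the level $s$, and does so transversally. Stopping the trajectories there gives the retraction.

\emph{Step 2.} Choose a vector field $\zeta$ on $Y$ with $\zeta h_i=1$, and a bound $C$ for $|\zeta S|$ on $\{S\leq s_0\}$. Choose an increasing sequence $(c_j)_{j\in\Z}$ in $D$, unbounded in both directions, with $C(c_j-c_{j-1})\leq\eta$. Then $\tilde K$ is the disjoint union of the open and closed subsets $K_j=\tilde K\cap\{c_{j-1}<h<c_j\}$.

Move $K_j$ along $\zeta$ until it lies in $h^{-1}(c_j)$. It is then in $\tilde Y_{s+\eta}$. Retract it into $\tilde Y_s$ by Step 1, move it along $\zeta$ to $h^{-1}(c_{j+1})$, retract it again, and so on. Each stage is bounded and $h$ tends to infinity uniformly. Thus the inclusion of $K_j$ extends to a proper map $K_j\times[0,\infty)\to\tilde Y_{s_0}$.

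\emph{Step 3.} Let $H_c$ denote sheaf cohomology with compact supports and real coefficients, in all degrees~\cite{Bre}. Since $H_c(K_j\times[0,\infty))=0$, the restriction $H_c(\tilde Y_{s_0})\to H_c(K_j)$ vanishes for every $j$. Hence so does the restriction to $H_c(\tilde K)=\bigoplus_jH_c(K_j)$. But $H_c(\tilde K)$ is the direct limit of the spaces $H_c(\tilde Y_{s_0})$ as $s_0\to0$. Therefore $H_c(\tilde K)=0$.

If $\pi\colon A\to B$ is an infinite cyclic covering of locally compact spaces, with generator $T$, there is an exact sequence of sheaves
\[
0\longrightarrow\pi_!\R\xrightarrow{\,T-1\,}\pi_!\R\longrightarrow\R\longrightarrow0 .
\]
It shows that $H_c(A)=0$ implies $H_c(B)=0$. Since $\Gamma$ is free abelian of finite rank, repeated application gives $H_c(K)=0$. This is absurd, as $K$ is compact and nonempty.
\end{proof}

\section{Existence of solutions}\label{existence.section}

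\begin{theorem}\label{existence}
Let $L\in C^\infty(E^k)$ be of Tonelli type, with $k\geq1$, and let $\cH$ be any class, with any boundary jets.
\begin{enumerate}
\item If $\nu=0$, the action attains its infimum on $\cH$ at a solution.
\item If $\nu=1$, for every $\eps>0$ the class $\cH$ contains a solution $a$ such that $S(a)<\inf_\cH S+\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\nu=0$ then $\overline N=N$, and (1) is Proposition~\ref{minimizers}. For (2) we use broken solutions, as in Morse theory, but only near the set $K$ of that proposition.

Divide $J$ into $l$ equal subintervals. Since $K$ is compact in $C^\infty$, finitely many local models contain all its elements. In them, (T1) and Poincar\'e's inequality show that, for large $l$, the second variation along any element of $K$ is positive definite on each subinterval, for variations whose $(k-1)$-jets vanish at both ends. Hence no nonzero Jacobi field satisfies those conditions. By the inverse function theorem, the nearby solutions on a subinterval are smoothly parametrized by their $(k-1)$-jets at the two ends.

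A \emph{broken solution} is an element of $\cP$ which is a solution on each subinterval. It is determined by its $l$ initial values, that is, by a point of $(E^{2k-1})^l$. By the preceding paragraph, near each point of $K$ the broken solutions form a submanifold of $(E^{2k-1})^l$. Coordinates on it are $g(t_1)$ and the collection $u$ of the $(k-1)$-jets of $q$ at the interior nodes. By~\eqref{class}, those which lie in $\overline\cH$ are given by $g(t_1)\in\overline N$. They form, in a neighbourhood of $K$, a manifold $Y$. The action is smooth on $Y$ and attains its minimum $s_*$ exactly on $K$.

The identity component of the centre of the simply connected group $G$ is a vector group. So the identity component of $\overline N$ is a line $\exp(\R v)$, and the countable group $D=\{c\in\R:\exp(cv)\in N\}$ is dense in $\R$. Moreover $N$ meets every component of $\overline N$. After multiplying $g_0$ by an element of $N$, we can write $g(t_1)=\exp(hv)$ near any given point of $Y$, and then $(u,h)$ are coordinates on $Y$. By~\eqref{class}, two such functions $h$ differ by a continuous function with values in $D$, which is locally constant. Also, $\cl(a)=N$ if and only if $h\in D$.

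Proposition~\ref{leafwise} gives a point $a\in Y$ with $\cl(a)=N$, $S(a)<s_*+\eps$ and $\partial S/\partial u=0$. The first variation of a broken solution, in the direction of a variation supported in $(t_0,t_1)$, reduces to boundary terms at the interior nodes. These depend only on $\delta u$, so that their sum is $(\partial S/\partial u)\,\delta u=0$. By Theorem~\ref{regularity} the curve $a$ is smooth and is a solution. It belongs to $\cH$.
\end{proof}

\subsection{Examples}
Tangent bundles, Lie algebras, action algebroids and Atiyah algebroids are integrable. Thus part (1) applies to the higher-order Euler-Poincar\'e and Lagrange-Poincar\'e equations studied in~\cite{Mar}.

We have $\nu\leq1$ whenever the centre of $\g$ has dimension at most one. The same holds when $\pi_2(O)$ is finitely generated of rank at most two, because a dense subgroup of $\R^2$ needs three generators. In particular the theorem covers the algebroids $TM\oplus\R$ defined by an arbitrary closed $2$-form, which include the classical non-integrable examples going back to~\cite{AM}.

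\begin{remark}
Part (1) fails for every complete $E$ with $\nu\geq1$ and for every $k$. Take $L=|\nabla_t^{k-1}a|^2$, with the boundary jets of a zero curve. Choose a class which differs from that of the zero curve by an element of $\overline N\setminus N$; this set is nonempty because $N$ is countable. The infimum on that class is $0$ by Proposition~\ref{minimizers}, whereas only the zero curve has zero action.
\end{remark}

\section{A quasi-periodic function without critical points}\label{quasiperiodic}

Let $X=\R^3/\Z^3$, and fix $\alpha\in\R^2$ with $1,\alpha_1,\alpha_2$ rationally independent. We use the coordinates $z=(x_1,x_2)$ and $c=x_3-\alpha\cdot z$, and we put $\Gamma_0=\Z+\alpha_1\Z+\alpha_2\Z$. The planes on which $c$ is constant foliate $X$. Let $\Lambda$ be the leaf $c=0$, which we identify with the $z$-plane. Products of copies of $X$ with another manifold carry the product foliation, the other factor being a single leaf. In this section, \emph{critical point} means critical point of the restriction to a leaf.

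The construction uses two copies of $X$. On the first we build a function without local minima on $\Lambda$. The second is used to send the remaining critical points to infinity. Moving critical points to infinity is a classical device on open manifolds; here it has to be done so that the result is smooth on a compact manifold.

\subsection{Towers of boxes}
A \emph{box} is an embedded set $B=D\times[-\delta,\delta]\subset X$, where $D\subset\Lambda$ is a smooth closed disc and $\delta\notin\Gamma_0$. It meets $\Lambda$ in a locally finite family of disjoint translates of $D$, its \emph{plaques}, and $|c|<\delta$ on each of them. Let $B_0$ be either empty or the solid torus given by $z\in D_0+\Z^2$, where $D_0=\{|z|\leq1/4\}$. In the latter case its plaques are the integer translates of $D_0$.

A \emph{tower} consists of $B_0$ and boxes $B_n=D_n\times[-\delta_n,\delta_n]$, $n\geq1$, such that $D_n\supset\{|z|\leq n\}$ and
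\begin{equation}\label{tower}
B_m\cap\partial D_n=\emptyset,\qquad B_m\cap B_n=(B_m\cap D_n)\times[-\delta_n,\delta_n]\qquad(m<n).
\end{equation}
We say that the plaques of $B_m$ are \emph{older} than those of $B_n$. By~\eqref{tower}, an older plaque is either disjoint from a given plaque of $B_n$ or contained in its interior. All the plaques of $B_n$ contain the same pattern of older plaques, up to translation.

Every finite tower $B_0,\dots,B_{n-1}$ can be extended. Indeed, its maximal plaques form a locally finite family of disjoint discs of bounded diameter, whose complement in $\Lambda$ is connected and unbounded. Take a very large circle. Deform it off the finitely many maximal plaques that it meets, by a diffeomorphism supported in small disjoint neighbourhoods of them. The resulting curve bounds a suitable disc $D_n$. Only finitely many lifts of the older boxes to $\R^3$ meet $D_n\times[-1,1]$, and none has a face in $c=0$. Therefore~\eqref{tower} holds for all sufficiently small $\delta_n\notin\Gamma_0$.

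\subsection{Removal of saddles}
The first lemma is in the spirit of the known smoothing results for Lyapunov functions (see~\cite{FP}).

\begin{lemma}\label{smoothing}
Let $U$ be a foliated manifold and $Z\subset U$ a compact set. Let $g\colon U\to\R$ be continuous, zero on $Z$, and smooth without critical points on $U\setminus Z$. Then there is a smooth function on $U$ which equals $g$ outside a compact set and has no critical points on $U\setminus Z$.
\end{lemma}
\begin{proof}
Choose a vector field $\xi$ on $U\setminus Z$, tangent to the leaves, with $\xi g=1$. Let $Z_n$ be compact neighbourhoods of $Z$ which decrease to $Z$, and let $\kappa_n$ be smooth, supported in $Z_n$ and equal to $1$ near $Z$. Take $\eta_n>0$ with $\eta_n|\xi\kappa_n|<1$. Mollifying $\max(t,0)$ with an even kernel, we get a nondecreasing function $\psi_n$ which vanishes for $t\leq-\eta_n/2$ and satisfies $\psi_n(t)-\psi_n(-t)=t$. The function
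\[
g_n=\psi_n(g-\eta_n\kappa_n)-\psi_n(-g-\eta_n\kappa_n)
\]
vanishes near $Z$, so it is smooth. It equals $g$ outside $Z_n$, and $\xi g_n\geq0$. Take positive numbers $\lambda_n$ with sum $1$ which decrease so fast that $\hat g=\sum\lambda_ng_n$ converges in $C^\infty$. Then $\hat g=g$ outside $Z_1$, and $\xi\hat g>0$ on $U\setminus Z$.
\end{proof}

\begin{proposition}\label{saddle}
Let $\mathsf q$ be a nondegenerate indefinite quadratic form on $\R^d$, and let $U$ be a neighbourhood of $0$. There is $P\in C^\infty(X\times\R^d)$ which has no critical point on $\Lambda\times\R^d$ and satisfies $P(x,y)=\mathsf q(y)$ for $y$ outside a compact subset of $U$.
\end{proposition}
\begin{proof}
Write $\mathsf q=y_1y_2+\mathsf q'(y_3,\dots,y_d)$. Let $b$ be a smooth function on $\R/\Z$ with exactly two critical points, at which it takes the values $0$ and $1$ and all its derivatives vanish. The function $w(z)=b(x_1)+2b(x_2)$ on $\R^2/\Z^2$ has four critical points $z_j$, with distinct values, and $w-w(z_j)$ is flat at $z_j$. Let $\chi$ have compact support in $U$ and equal $1$ near $0$. For small $\eps>0$ the critical points of
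\[
P_0=\mathsf q(y)+\eps^2\chi(y)w(z)
\]
form the four circles $\{z=z_j,\ y=0\}$, which are transverse to the leaves.

Let $a_j$ be a smooth function on $\R^2/\Z^2$, positive except for a nondegenerate zero at $z_j$. By flatness, $b_j=(w(z_j)-w)/a_j$ is smooth and vanishes at $z_j$. For small $\eps$, the function $P_0$ has the constant value $\eps^2w(z_j)$ on the graph of $\sigma_j=\eps(a_j,b_j,0,\dots,0)$, and this graph contains the $j$-th circle. The four graphs are disjoint, so it suffices to modify $P_0$ in a small neighbourhood of each one.

Replace $y$ by $y-\sigma_j(z)$ and subtract the constant. We obtain a function $g_0$ on $X\times V$, where $V$ is a small open ball about $0$, with $g_0(x,0)=0$. Its critical set is $\gamma_0\times\{0\}$, where $\gamma_0\subset X$ is a circle transverse to the leaves. We will construct a tower with $B_0=\emptyset$, transverse circles $\gamma_n$ disjoint from $B_1,\dots,B_n$, and functions $g_n$ which vanish on $X\times\{0\}$ and have critical set $\gamma_n\times\{0\}$.

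Given the data of index less than $n$, choose $D_n$ as above. The set $\gamma_{n-1}\cap\Lambda$ is closed and discrete in the plane $\Lambda$. It lies in the connected unbounded open set $\Lambda\setminus\bigcup_{m<n}B_m$. An isotopy of this open set, with compact support, carries its finitely many points in $D_n$ out of $D_n$ and fixes the others. Cut off the time parameter by a function of $c$ supported in a very short interval about $0$. This gives an isotopy $\phi_\tau$ of $X$ which preserves every leaf and is the identity on $B_1,\dots,B_{n-1}$, and for which $\gamma_n=\phi_1(\gamma_{n-1})$ misses $D_n$. Take $\delta_n$ so small that $\gamma_n$ misses $B_n$.

Next choose $r_n<2^{-n}$, less than half the radius of $V$, such that $|g_{n-1}|\leq2^{-n}$ for $|y|\leq r_n$. Let $\chi_n\colon V\to[0,1]$ be supported in $|y|<r_n$, with $\chi_n(0)=1$, and put
\[
g_n(x,y)=g_{n-1}\bigl(\phi_{\chi_n(y)}^{-1}(x),y\bigr).
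\]
This is the composition of $g_{n-1}$ with a diffeomorphism which preserves the leaves, and it has the required properties.

Since $|g_n-g_{n-1}|\leq2^{1-n}$, the sequence converges uniformly to a continuous function $g$, which vanishes on $X\times\{0\}$ and equals $g_0$ outside a compact set. The sequence is eventually constant near any point with $y\neq0$, and $g=g_n$ on $B_n\times V$. Hence $g$ is smooth and has no critical point outside the compact set
\[
Z=\Bigl(X\setminus\bigcup_n\operatorname{int}B_n\Bigr)\times\{0\}.
\]
This set does not meet $\Lambda\times V$, and Lemma~\ref{smoothing} finishes the proof.
\end{proof}

\subsection{Construction of the function}
We use coordinates $(x,x',t)$ on the torus $\R^7/\Z^7=X\times X\times\R/\Z$. The leaf through the origin is $\Lambda\times\Lambda\times\R/\Z$. It is the image of the five-dimensional subspace $W=\{c=c'=0\}$ of $\R^7$.

\begin{theorem}\label{function}
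There is a smooth $\Z^7$-periodic function $F$ on $\R^7$ whose restriction to $W$ has no critical point.
\end{theorem}
\begin{proof}
Take an infinite tower which starts with the solid torus. For $n\geq0$, let $R_n$ be the interior of $D_n$ with the interiors of the older plaques removed. Choose successively smooth functions $\beta_n\geq0$ on the plane, positive exactly on the interior of $D_n$, and closed collars $C_n\subset D_n$ of $\partial D_n$, disjoint from the older plaques, with the following properties. Here $r_n$ is the coordinate across $C_n$, which vanishes on $\partial D_n$ and increases inwards.
\begin{itemize}
\item[(a)] On $C_n$, $\beta_n$ is a function of $r_n$ with positive derivative for $r_n>0$.
\item[(b)] On each maximal older plaque in $D_n$, which is a translate of some $D_m$, $\beta_n$ is a nondecreasing function of $r_m$ in the collar and is constant elsewhere.
\item[(c)] For $n\geq1$, the critical points of $\beta_n$ on $R_n$ are finitely many nondegenerate saddles, lying outside the closed older plaques. The only critical point of $\beta_0$ on $R_0$ is a nondegenerate maximum at the origin.
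\end{itemize}
Such functions exist. For $n\geq1$, the closure of $R_n$ is a connected cobordism from $\partial D_n$ to a nonempty union of circles, and so it carries a Morse function without interior extrema~\cite[Section 8]{Mil}. We may take this function to be $r_n$ near the outer boundary and $1+r_m$ near the inner ones. We then extend it as in (b), and flatten it at $\partial D_n$.

Around each saddle take a small Morse chart, disjoint from the other charts, from $C_n$ and from the older plaques. There $\beta_n$ is a constant plus an indefinite form $\mathsf q(y)$. Replace $\mathsf q(y)$ by the function $P(x',y)$ of Proposition~\ref{saddle}, and call the result $\hat\beta_n(z,x')$. Let $\eps_n(c)$ be smooth and positive exactly on $(-\delta_n,\delta_n)$. Extending by zero, we get smooth functions $u_n=\eps_n(c)\hat\beta_n(z,x')$ on $X\times X$, supported in $B_n\times X$. Let $u_0$ be the periodic extension of $\beta_0(z)$. If $\beta_0$ and the $\eps_n$ are small enough, $f=\sum_{n\geq0}u_n$ converges in $C^\infty$ and is as small as we wish.

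We compute the differential of $f$ along $\Lambda\times\Lambda$ at a point $(z,x')$. Let $\Delta$ be the oldest plaque which contains $z$ in its interior, and let it belong to $B_n$. Up to the translation which carries $\Delta$ to $D_n$, we have $z\in R_n$. The terms with $m<n$ have zero differential, since $z$ is not interior to any of their plaques.

A term with $m>n$ can contribute only if $\Delta$ lies in a plaque of $B_m$, and hence in one of the maximal older plaques of the latter. If this maximal plaque is not $\Delta$, its collar misses $\Delta$, and the contribution is zero by (b). If it is $\Delta$, the contribution is zero outside $C_n$ and is a nonnegative multiple of $\mathrm dr_n$ in $C_n$.

By (a), the differential of $f$ is therefore a positive multiple of that of $\hat\beta_n$. By (c) and Proposition~\ref{saddle}, it vanishes only when $n=0$ and $z\in\Z^2$. We have also shown that $f-u_0$ has zero differential along $\Lambda\times\Lambda$ when $z$ is in a fixed neighbourhood of $\Z^2$.

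It remains to remove these maxima. Let $\kappa(t)$ equal $1$ near $t=0$ and $-1$ near $t=1/2$, and put
\[
F_0=\cos2\pi t-\kappa(t)f(x,x').
\]
As $f$ is small, $\partial F_0/\partial t$ vanishes only for $t=0,1/2$. So the critical points of $F_0$ on $\Lambda\times\Lambda\times\R/\Z$ have $z\in\Z^2$ and $t\in\{0,1/2\}$. Near them, $F_0$ is the sum of $\cos2\pi t\mp u_0(z)$ and a function with zero differential along that leaf. For both values of $t$, the first summand has a nondegenerate indefinite critical point in the three variables $(z,t)$. In small Morse charts at these two points, replace the quadratic form by the function of Proposition~\ref{saddle}, depending on $x'$. The resulting function $F$ has no critical point on the leaf.
\end{proof}

\section{A class without solutions}\label{no.solutions}

\begin{theorem}\label{counterexample}
For every integer $\nu\geq2$ there are a transitive Lie algebroid $E$ over a compact simply connected manifold, with $\dim\overline N=\nu$, a Lagrangian $L\in C^\infty(E)$ of Tonelli type, and an $E$-homotopy class which contains no solution of the Euler-Lagrange equations.
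\end{theorem}
\begin{proof}
It suffices to treat $\nu=2$. For larger $\nu$ we take the product with $\nu-2$ copies of an algebroid $T(S^2\times S^2)\oplus\R$ with dense monodromy, and we add the kinetic energy of a metric on the new factors. A solution on the product projects to a solution on the first factor.

\emph{The algebroid.} Let $\mathbf G=SU(2)^7$, written with unit quaternions, and let $\mathbf T$ be the torus of elements $e^{\bi\phi}$, $\phi\in\R^7$. All formulas with quaternions are understood in each of the seven factors. The Atiyah algebroid $\mathbf T\backslash T\mathbf G$ over $M=\mathbf T\backslash\mathbf G=(S^2)^7$ has isotropy bundle $M\times\R^7$, whose constant sections are central. Let $E$ be its quotient by the ideal $M\times W$, with $W$ as in Theorem~\ref{function}. The projection $\Pi\colon T\mathbf G\to E$ is a fibrewise surjective morphism, whose kernel at $g$ is $(\bi W)g$. The monodromy group of $E$ is the image of $\pi_2(M)=2\pi\Z^7$ in $\R^7/W$. In the coordinates $(c,c')$ it is $2\pi(\Gamma_0\times\Gamma_0)$, so that $\nu=2$.

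\emph{The class.} Let $J=[0,1]$, and let $\cH$ be the class of $\Pi(\dot g_*)$, where $g_*$ is a curve from $1$ to $(\bj,\dots,\bj)$. Put $\bn(\phi)=e^{\bi\phi}\bj$. We claim that if $g(0)=1$ and $\Pi(\dot g)\in\cH$, then
\begin{equation}\label{endpoint}
g(1)=\bn(\phi)\quad\text{for some }\phi\in W.
\end{equation}
Indeed, two lifts of one admissible curve which start at $1$ differ by a curve in $e^{\bi W}$. Given an $E$-homotopy $\alpha\,dt+\beta\,ds$, lift the curves $\alpha(s,\cdot)$ smoothly to curves $g(s,\cdot)$ starting at $1$. Then $\Pi\circ Tg$ is a morphism with the same component $\alpha$. The other component of a morphism is determined by $\alpha$ and by its value at $t=0$, through a linear differential equation~\cite[Proposition 1.3]{CF}. Hence $\Pi(\partial_sg(s,1))=\beta(s,1)=0$, and the claim follows.

\emph{The Lagrangian.} We identify the Lie algebra of $\mathbf G$ with its dual by means of the Euclidean product. In each factor we use the spherical coordinates
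\[
\zeta=\varrho\,\bigl(\sin\lambda\;\bi+\cos\lambda\;\bn(\vartheta)\bigr).
\]
Let $f(\vartheta)=F(\vartheta/\pi)$, with $F$ as in Theorem~\ref{function}. Let $\chi$ be supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$, and define
\[
H(\zeta)=\tfrac12|\zeta|^2+\eps V(\zeta),\qquad
V=f(\vartheta)\prod_{j=1}^7\chi(\cos\varrho_j)\chi(\lambda_j).
\]
The function $V$ is smooth, and it is bounded together with its first and second derivatives. For small $\eps>0$, the Hessian of $H$ is therefore close to the identity. Let $\ell$ be the left-invariant Lagrangian on $T\mathbf G$ which is Legendre dual to $H$, and put
\[
L(a)=\min\{\ell(v):\Pi(v)=a\}.
\]
This is the Legendre dual of the restriction of $H$ to $E^*$. It is smooth, it satisfies (T1), and it differs from $\frac12|a|^2$ by a bounded function. Its derivatives along the base are, up to sign, those of $H|_{E^*}$ at the corresponding momentum, and so they have quadratic growth. Thus $L$ is of Tonelli type with $p=2$.

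\emph{The solutions.} Suppose that $a\in\cH$ is a solution. Lift it to the curve $g$ with $g(0)=1$ for which $\ell(\dot g)=L(a)$. By the reconstruction theorem~\cite[Section 8]{Mar}, $g$ is a solution for $L\circ\Pi$. The function $\ell-L\circ\Pi$ is nonnegative and vanishes along $\dot g$, so that its differential vanishes there too. Hence $g$ is a solution for $\ell$, and its momentum annihilates $\ker\Pi$. If $\zeta(t)$ is the left-trivialized momentum, this means that
\begin{equation}\label{euler}
\dot g=g\,\nabla H(\zeta),\qquad g\zeta g^{-1}=\zeta(0),\qquad \mu(0)\perp W,
\end{equation}
where $\mu\in\R^7$ is the vector of components $\mu_j=\varrho_j\sin\lambda_j$ of $\zeta$ along $\bi$.

Write $g(t)=e^{t\zeta(0)}b(t)$. Then $\zeta=b^{-1}\zeta(0)b$ and $\dot b=\eps\,b\,\nabla V(\zeta)$. Thus $b=1+O(\eps)$ on $J$, with a constant independent of the solution. By~\eqref{endpoint}, $e^{\zeta(0)}$ is within $O(\eps)$ of $\bn(\phi)$. It follows that $\cos\varrho_j$ and $\lambda_j$ are $O(\eps)$ at $t=0$, and hence on all of $J$. For small $\eps$ we therefore have $V=f(\vartheta)$ in a neighbourhood of the whole curve $\zeta$.

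In that neighbourhood the $j$-th component of $\nabla V$ is $\partial_jf(\vartheta)\,\bi\bn(\vartheta_j)/(\varrho_j\cos\lambda_j)$. In each factor we have $[\zeta,\bi\bn(\vartheta)]=2\,\partial\zeta/\partial\lambda$. So the equation $\dot\zeta=\eps[\zeta,\nabla V]$ reads
\[
\dot\varrho=0,\qquad\dot\vartheta=0,\qquad\dot\mu=2\eps\,\nabla f(\vartheta).
\]
On the other hand, $\zeta(1)=\bn(\phi)^{-1}\zeta(0)\bn(\phi)$ is obtained from $\zeta(0)$ by a half turn about $\bn(\phi)$. Hence $\mu(1)=-\mu(0)$ and $\vartheta\equiv2\phi-\vartheta$ modulo $2\pi\Z^7$. The second relation gives $\vartheta\equiv\phi$ modulo $\pi\Z^7$, and then the first one gives
\[
\mu(0)=-\eps\,\nabla f(\phi).
\]
By~\eqref{euler}, $\nabla f(\phi)$ is orthogonal to $W$. Thus $\phi/\pi\in W$ is a critical point of $F|_W$, contrary to Theorem~\ref{function}.
\end{proof}

\section{Conclusions and outlook}

We have shown that, for Lagrangians of Tonelli type and of any order, the variational principle of~\cite{Mar} has a smooth solution in every $E$-homotopy class when $\nu\leq1$. Minimizers are guaranteed only when $\nu=0$, and for each $\nu\geq2$ solutions can fail to exist.

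The counterexample is of first order. It shows that the hypothesis $\nu\leq1$ cannot be dropped from Theorem~\ref{existence}, but we have not constructed an example for each $k\geq2$. It also makes essential use of flat functions, and of a monodromy group which meets a line in a dense subgroup. We leave open whether every class contains a solution when the data are real analytic, or when the monodromy group meets every hyperplane of the identity component of its closure in a discrete set.

\end{document}
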